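\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Uniform Limit Theorems for Bernoulli Polynomials]{Uniform Limit Theorems for Bernoulli Polynomials and $U$-Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a multilinear polynomial of degree $d$, with arbitrary real coefficients, in any number of independent $\Ber(p)$ variables. We prove that replacing the variables by independent $\Pois(p)$ variables changes the distribution function of $f$ by at most $C_d\sqrt p$. Nothing is assumed about the mean, the variance or the influences of $f$, and the rate is sharp for every $d\ge2$. The result extends to arbitrary rare random vectors, which carries the compound Poisson approximation theorem of Le Cam and Zaitsev from sums to polynomials. It also settles the question of universality: an integer-valued variable $N\ge0$ with mean $p$ can replace the Bernoulli variable in all polynomials of degree $d$ if and only if $\eps=\E[N(N-1)]/p$ is small, and the worst error has the exact order $\min\{1,\sqrt\eps\}$. Finally, we extend Kolmogorov's uniform limit theorem to $U$-statistics. For every kernel and every sampling distribution, a $U$-statistic of order $d$ is within Kolmogorov distance $C_dn^{-1/6}\sqrt{\log n}$ of a Poisson $U$-statistic of order at most $d$.
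\end{abstract}

\maketitle

\section{Introduction}

Let $B=(B_1,\dots,B_n)$ have i.i.d.\ $\Ber(p)$ coordinates, let $N=(N_1,\dots,N_n)$ have i.i.d.\ $\Pois(p)$ coordinates, and write $\dK(U,V)=\sup_t|\P(U\le t)-\P(V\le t)|$. The laws of $B$ and $N$ are nearly singular once $np^2$ is large, because some $N_i$ then exceeds $1$. Nevertheless, the distribution function of a linear statistic cannot tell them apart. Improving a bound of order $p^{1/3}$ due to Le Cam \cite{lecam}, Zaitsev \cite{zaitsev} showed that
\begin{equation}\label{eq:linear}
\dK\Big(\sum_{i=1}^na_iB_i,\ \sum_{i=1}^na_iN_i\Big)\le Cp
\end{equation}
for all $n$ and all real $a_1,\dots,a_n$, where $C$ is an absolute constant. So for small $p$ the distribution theory of linear forms reduces to that of Poisson integrals, in all regimes at once.

This paper treats the same problem for multilinear polynomials
\begin{equation}\label{eq:poly}
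f(x)=\sum_{S\subseteq[n],\ |S|\le d}a_S\prod_{i\in S}x_i,\qquad [n]=\{1,\dots,n\}.
\end{equation}
The basic example is the quadratic form $T(G)=\sum_{\{u,v\}\in E(G)}B_uB_v$, which counts the edges of a graph $G$ that survive when its vertices are sampled. Bhattacharya, Mukherjee and Mukherjee \cite{BMM} described the limit laws of $T(G)$ by Poisson stochastic integrals when $p\to0$ and $\E T(G)$ stays bounded. They also showed that the same limits arise from many other sparse distributions. In their regime a union bound allows one to replace $B$ by $N$, since a vertex with $N_u\ge2$ is unlikely to lie on a sampled edge. For a general polynomial such coordinates contribute many terms, and two new effects appear.

\begin{enumerate}
\item[(1)] If $G$ is the complete graph on $n=p^{-2}$ vertices, then $T(G)$ has atoms of mass about $\sqrt p$. A single coordinate with $N_u=2$ moves the value off these atoms, so \eqref{eq:linear} fails for quadratic forms (Example \ref{ex:complete}).
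\item[(2)] The statistic $\sum_ix_i(x_i-1)$ separates $B$ from $N$ when $np^2$ is large. It is not multilinear, but
\begin{equation}\label{eq:fn}
f_n(x)=\Big(\sum_{i=1}^nx_i-np\Big)^2-\sum_{i=1}^nx_i(x_i-1)
\end{equation}
is. So a multilinear polynomial can partly detect the repeated points.
\end{enumerate}

One is led to ask: \emph{Is every Bernoulli polynomial of bounded degree close in law to the same polynomial in Poisson variables, and which other distributions have this property?} We answer both questions, with the exact order of the error (Theorem \ref{thm:main} and Corollary \ref{cor:universal}). To our knowledge it was not known, even for $d=2$, that the error tends to zero with $p$ uniformly over polynomials. The same method gives Kolmogorov's uniform limit theorem for $U$-statistics of every order (Theorem \ref{thm:U}).

\subsection{Poisson Approximation of Bernoulli Polynomials}

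We allow each success to carry a random mark in $\R^k$. A function $f$ of $x_1,\dots,x_n\in\R^k$ is \emph{multilinear of degree at most $d$} if it is a linear combination of monomials $x_{i_1,l_1}\cdots x_{i_r,l_r}$ with $0\le r\le d$ and $i_1,\dots,i_r$ distinct. For $k=1$ this is \eqref{eq:poly}. Throughout, $C_d$ denotes a constant depending only on $d$.

\begin{thm}\label{thm:main}
Let $\eps\ge0$. For each $i\in[n]$ let $B_i\sim\Ber(p_i)$ with $p_i\le\frac12$, let $N_i$ be a non-negative integer-valued random variable with
\begin{equation}\label{eq:cond}
\E N_i=p_i,\qquad \E[N_i(N_i-1)]\le\eps p_i,
\end{equation}
and let $V_{i1},V_{i2},\dots$ be random vectors in $\R^k$ with an arbitrary common law, which may depend on $i$. Assume that all these variables are independent, and put
\[
X_i=B_iV_{i1},\qquad Y_i=\sum_{j=1}^{N_i}V_{ij}.
\]
Then there is a coupling of $X=(X_i)$ and $Y=(Y_i)$ such that, for every $d\ge1$, every multilinear $f$ of degree at most $d$ and every $\eta\in(0,1]$,
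\begin{equation}\label{eq:relative}
\P\big(|f(Y)-f(X)|>\eta|f(X)|\big)\le\frac{C_d\sqrt\eps}{\eta}.
\end{equation}
Consequently,
\begin{equation}\label{eq:kolm}
\dK\big(f(X),f(Y)\big)\le C_d\sqrt\eps.
\end{equation}
\end{thm}

The proof is given in Section \ref{sec:main}. The constant does not depend on $n$, on $k$, on the coefficients of $f$ or on the laws of the marks, which need not have any moments. Since one coupling serves all polynomials, the joint distribution function of $l$ polynomials is also preserved, up to an error $lC_d\sqrt\eps$.

\begin{remark}\label{rem:earlier}
The earlier results on this problem restrict the polynomial or the regime.
\begin{itemize}
\item[(1)] Bounds free of $n$ and of the coefficients were known for linear statistics. See \cite{GZ} for their history and their multivariate versions.
\item[(2)] When the mean is bounded, the limits of $T(G)$ are described in \cite{BMM}, and those of the whole sampled subgraph in \cite{BCCV}. Second moment criteria for Poisson limits of hyperedge counts are given in \cite{XB}. Normal limits of sampled motif counts are studied in \cite{BDM}.
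\item[(3)] Invariance principles such as \cite{MOO}, and the recent one on Poisson chaos \cite{MZ}, require small influences together with moment conditions. They measure the error on the scale of the standard deviation. A polynomial in sparse variables can have structure on many scales and atoms at any of them, and \eqref{eq:kolm} controls all of these.
\end{itemize}
\end{remark}

\subsection{Consequences of Theorem \ref{thm:main}}

The first consequence answers the first half of our question.

\begin{cor}[Bernoulli Polynomials]\label{cor:bernoulli}
Let $B$ and $N$ have i.i.d.\ $\Ber(p)$ and $\Pois(p)$ coordinates. For every polynomial \eqref{eq:poly},
\[
\dK\big(f(B),f(N)\big)\le C_d\sqrt p.
\]
In particular, for a graph $G$ let $W_G(x,y)=\one\{\{\lceil x/p\rceil,\lceil y/p\rceil\}\in E(G)\}$, and let $\Pi$ be a Poisson process of rate $1$ on $[0,\infty)$. Then
\[
\dK\Big(T(G),\ \frac12\iint W_G(x,y)\,\mathrm d\Pi(x)\,\mathrm d\Pi(y)\Big)\le C\sqrt p.
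\]
\end{cor}

Thus Poisson integrals govern $T(G)$ for every graph, whether or not the mean is bounded. Along any sequence with $p\to0$, and under any centering and scaling, $f(B)$ converges in distribution if and only if $f(N)$ does, and the limits agree. Moreover, every Berry--Esseen bound for $f(N)$ transfers to $f(B)$ at the cost $C_d\sqrt p$.

The theorem of Le Cam and Zaitsev holds for arbitrary rare summands, and so does its polynomial version.

\begin{cor}[Rare Events]\label{cor:rare}
Let $X_1,\dots,X_n$ be independent random vectors in $\R^k$ with $\P(X_i\ne0)\le p$. Let $Y_1,\dots,Y_n$ be independent, with $Y_i$ distributed as the sum of a $\Pois(1)$ number of independent copies of $X_i$. Then $\dK(f(X),f(Y))\le C_d\sqrt p$ for every multilinear $f$ of degree at most $d$.
\end{cor}

\subsection{Universality}

When $\E T(G)$ is bounded, the condition $\E N_1/\P(N_1=1)\to1$ allows a count $N_1$ to stand in for the Bernoulli variable \cite{BMM}. This is not enough in general (Example \ref{ex:families}). The right condition involves the second moment, and it is necessary as well as sufficient.

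\begin{cor}[Second Moment Criterion for Universality]\label{cor:universal}
Let $N_1,N_2,\dots$ be i.i.d.\ non-negative integer-valued random variables with mean $p\in(0,\frac12]$, and put $\eps=\E[N_1(N_1-1)]/p\in[0,\infty]$. Let $B_1,B_2,\dots$ be i.i.d.\ $\Ber(p)$. For every $d\ge2$,
\[
c\min\{1,\sqrt\eps\}\ \le\ \sup_{n,f}\ \dK\big(f(B_1,\dots,B_n),f(N_1,\dots,N_n)\big)\ \le\ C_d\min\{1,\sqrt\eps\},
\]
where $f$ ranges over the polynomials \eqref{eq:poly} and $c>0$ is an absolute constant.
\end{cor}

For the Poisson distribution $\eps=p$. The optimal rate is therefore $p$ in degree one and $\sqrt p$ in every higher degree.

\subsection{A Uniform Limit Theorem for $U$-Statistics}

Kolmogorov \cite{kolmogorov} proved that the sum of $n$ i.i.d.\ variables is within $Cn^{-1/5}$ of an infinitely divisible law in the distance $\dK$, whatever the common distribution is. Arak \cite{arak} found the optimal rate $n^{-2/3}$. We prove a theorem of this kind in every degree, with no sparsity assumption.

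Let $\xi_1,\xi_2,\dots$ be i.i.d.\ elements of a measurable space. For a symmetric measurable real function $h$ of $d$ variables, let
\[
U_n=\sum_{1\le i_1<\dots<i_d\le n}h(\xi_{i_1},\dots,\xi_{i_d}).
\]
A \emph{Poisson $U$-statistic of order at most $d$} is a random variable
\begin{equation}\label{eq:poissonU}
V=h_0+\sum_{r=1}^d\ \sum_{1\le i_1<\dots<i_r\le\nu}h_r(\xi_{i_1},\dots,\xi_{i_r}),
\end{equation}
where $h_0$ is a constant, the $h_r$ are symmetric and measurable, and $\nu$ is a Poisson variable independent of the $\xi_i$. It is a sum of multiple integrals with respect to a Poisson process. For $d=1$ it has a shifted compound Poisson law.

\begin{thm}\label{thm:U}
For every $n\ge2$, every distribution of $\xi_1$ and every kernel $h$, there is a Poisson $U$-statistic $V$ of order at most $d$ such that
\[
\dK(U_n,V)\le C_d\,n^{-1/6}\sqrt{\log n}.
\]
\end{thm}

Poissonization of $U$-statistics is classical for a fixed square-integrable kernel \cite{DM}. Here the kernel and the distribution may vary with $n$ and need no integrability. The exponent $1/6$ does not depend on $d$. We do not claim that it is optimal, and for $d=1$ it is weaker than the classical exponents.

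\subsection{Organization}

Section \ref{sec:examples} contains examples that show the role of each hypothesis. Theorems \ref{thm:main} and \ref{thm:U} are proved in Sections \ref{sec:main} and \ref{sec:U}, and the corollaries in Section \ref{sec:cor}. Both theorems use the recent solution of the asymptotic Gotsman--Linial conjecture \cite{openai}, whose short proof is recalled in the appendix.

\section{Examples}\label{sec:examples}

The rate $\sqrt p$ is attained already by the simplest graph.

\begin{example}[Complete Graphs]\label{ex:complete}
Let $p=1/s$ and $n=s^2$ for an integer $s\to\infty$, and let $f(x)=\sum_{u<v}x_ux_v$. Since $f(B)=\binom{\sum B_i}2$,
\[
\P\Big(f(B)=\tbinom s2\Big)=(1+o(1))(2\pi s)^{-1/2}.
\]
For Poisson inputs, $f(N)=\binom S2-D$, where $S=\sum_iN_i\sim\Pois(s)$ and $D=\sum_i\binom{N_i}2$ has mean $\frac12$. If $f(N)=\binom s2$, then either $S=s$ and $D=0$, or $D\ge s$. The first event has probability
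\[
\P(S=s)\prod_{j<s}(1-j/s^2)=(e^{-1/2}+o(1))(2\pi s)^{-1/2},
\]
and the second has probability at most $1/(2s)$. Hence
\[
\dK(f(B),f(N))\ge\tfrac12\big(1-e^{-1/2}-o(1)\big)\sqrt{p/(2\pi)}.
\]
\end{example}

\begin{example}[Sparse Counts]\label{ex:families}
Binomial and hypergeometric variables with mean $p$ satisfy $\E[N_1(N_1-1)]\le p^2$. For a negative binomial variable with mean $p$ and shape $m\ge1$, this moment equals $(1+1/m)p^2$. So all of these distributions are universal, with error $C_d\sqrt p$.

In contrast, let $p=1/s$, and let $N_1$ equal $1$ with probability $p-p^2$, equal $s$ with probability $p^3$, and vanish otherwise. Then $\E N_1=p$ and $\E N_1/\P(N_1=1)\to1$. But $\eps=1-p$, so by Corollary \ref{cor:universal} this distribution is not universal.
\end{example}

\begin{example}[The Hypotheses]
Let $B$ and $N$ be Bernoulli and Poisson as before, with $np^2\to\infty$ and $p\to0$. The polynomial $\prod_i(1-x_i/2)$ is positive at $B$ and vanishes at $N$ with high probability, so the degree must be bounded. The polynomial $\sum_ix_i(x_i-1)$ shows that multilinearity is needed. A linear form with rationally independent coefficients is injective on $\mathbb Z^n$, so $\dK$ cannot be replaced by total variation.

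In Theorem \ref{thm:U} it is not enough to keep the kernel and Poissonize the sample size. For $h\equiv1$ this would compare the constant $\binom nd$ with $\binom\nu d$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $\psi(t)=\min\{1,t^2\}$, with the convention $\psi(a/0)=\one\{a\ne0\}$. We use without comment that $\psi(s+t)\le2\psi(s)+2\psi(t)$ and $\psi(\lambda t)\le\max\{1,\lambda^2\}\psi(t)$. The notation $\lesssim_d$ hides a constant that depends only on $d$. The proof has the following steps.

\begin{enumerate}
\item[(1)] Section \ref{sec:cube} proves a weak-type inequality for the relative increments of a polynomial on the discrete cube.
\item[(2)] Section \ref{sec:resample} deduces that resampling an $\eps$-fraction of the inputs rarely changes a polynomial by a fixed fraction of its value.
\item[(3)] Resampling cannot create the values $N_i\ge2$. Section \ref{sec:compare} shows that a polynomial that is small at the original inputs remains small at certain inputs outside their support. This is where multilinearity is used.
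\item[(4)] Section \ref{sec:complete} writes $Y$ as $X$ with an $\eps$-fraction of its coordinates replaced by such inputs, and combines (2) and (3).
\end{enumerate}

\subsection{A Weak-Type Inequality on the Cube}\label{sec:cube}

Write $\oplus$ for addition modulo $2$ on $\{0,1\}^m$ and $e_j$ for the unit vectors. Functions on the cube are identified with multilinear polynomials. A random vector is \emph{$\rho$-biased} if its coordinates are i.i.d.\ $\Ber(\rho)$. If $z$ is $\theta$-biased with $0<\theta<1$ and $g$ has degree at most $d$, then $\E g(z)^4\lesssim_{d,\theta}(\E g(z)^2)^2$ by hypercontractivity \cite[Chapter 10]{odonnell}. The Paley--Zygmund inequality then gives
\begin{equation}\label{eq:PZ}
\P\Big(|g(z)|\ge\tfrac12\big(\E g(z)^2\big)^{1/2}\Big)\ge c(d,\theta)>0.
\end{equation}

\begin{thm}[\cite{openai}]\label{thm:GL}
Let $F:\{0,1\}^m\to\R\setminus\{0\}$ have degree at most $d$, and let $y$ be uniform on $\{0,1\}^m$. Then $\sum_{j=1}^m\P\big(F(y)F(y\oplus e_j)<0\big)\le8d\sqrt m$.
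\end{thm}

This controls changes of sign. We need to control changes of magnitude as well. Define
\[
\Gamma_F(y)=\sum_{j=1}^m\psi\Big(\frac{F(y\oplus e_j)-F(y)}{F(y)}\Big).
\]

\begin{ppn}\label{ppn:weak}
If $F:\{0,1\}^m\to\R$ has degree at most $d$ and $y$ is uniform, then $\P(\Gamma_F(y)>u)\le C_d/\sqrt u$ for all $u>0$.
\end{ppn}

This is a discrete counterpart of Kane's strong anti-concentration inequality for Gaussian polynomials (see \cite{kane}). It is closely related to the influence bound for rational functions behind Grebennikov's optimal polynomial Littlewood--Offord theorem \cite{grebennikov}. We derive the form that we need from Theorem \ref{thm:GL}, by way of two lemmas.

For $L\rho\le1$, a \emph{disjoint $\rho$-biased family} $z^{(1)},\dots,z^{(L)}$ is formed as follows. Each coordinate, independently, is placed in the support of $z^{(a)}$ with probability $\rho$ for each $a$, and in none of the supports with the remaining probability. Since the supports are disjoint, the function
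\begin{equation}\label{eq:Q}
Q(w)=F\big(y\oplus w_1z^{(1)}\oplus\dots\oplus w_Lz^{(L)}\big),\qquad w\in\{0,1\}^L,
\end{equation}
has degree at most $d$ whenever $F$ does. Let $\angle\in[0,\pi]$ denote the angle between two nonzero vectors.

\begin{lem}\label{lem:angle}
Let $v:\{0,1\}^m\to\R^2\setminus\{0\}$ have components of degree at most $d$. If $y$ is uniform and $z$ is an independent $\rho$-biased vector, then $\E\angle(v(y),v(y\oplus z))\le12\pi d\sqrt\rho$.
\end{lem}

\begin{proof}
We use the block argument of Peres \cite{peres}. Let $F$ be nowhere zero and of degree at most $d$. Apply Theorem \ref{thm:GL} to \eqref{eq:Q} with $L=\lfloor1/\rho\rfloor$. For every $w$, the argument of $F$ in \eqref{eq:Q} is uniform and independent of the family. Averaging therefore gives
\[
\P\big(F(y)F(y\oplus z)<0\big)\le8d/\sqrt L\le12d\sqrt\rho.
\]
Now take $F=\langle\omega,v\rangle$ for a uniformly random unit vector $\omega$. The inner products of $\omega$ with two given vectors have opposite signs with probability $\angle/\pi$.
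\end{proof}

\begin{lem}\label{lem:rigid}
For every $c>0$ there is $\gamma=\gamma(c,d)>0$ with the following property. Let $Q:\{0,1\}^{d+1}\to\R\setminus\{0\}$ have degree at most $d$, and suppose that $|Q(e_b)/Q(0)-1|\ge c$ for every $b$. Put $v_b(w)=(Q(w),Q(w\oplus e_b))$. Then $\angle(v_b(w),v_b(w\oplus e_a))\ge\gamma$ for some $a\ne b$ and some $w$ with $w_a=w_b=0$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of such functions, normalized by $\max|Q|=1$, along which all these angles tend to zero. Pass to a subsequence along which the functions converge to some $Q_*\not\equiv0$ and the direction of $v_b(0)$ converges to a unit vector $(\alpha_b,\beta_b)$ for each $b$. Then $|\beta_b-\alpha_b|\ge c|\alpha_b|$, so $\alpha_b\ne\beta_b$.

By the triangle inequality for angles, the direction of $v_b(w)$ has the same limit for every $w$ with $w_b=0$. Hence $\beta_bQ_*(w)=\alpha_bQ_*(w\oplus e_b)$ for all such $w$ and all $b$. It follows that
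\[
Q_*(w)=\lambda\prod_{b=1}^{d+1}\big(\alpha_b+(\beta_b-\alpha_b)w_b\big)
\]
with $\lambda\ne0$. This has degree $d+1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ppn:weak}]
Since $\Gamma_{F+\delta}\to\Gamma_F$ pointwise as $\delta\to0$, we may assume that $F$ is nowhere zero. We may also assume $u\ge4$. For a constant $c=c(d)\in(0,1)$ chosen below, let $\mathcal B_\rho$ be the set of $y$ such that
\[
\P_z\big(|F(y\oplus z)/F(y)-1|\ge c\big)\ge c,\qquad z\text{ being $\rho$-biased}.
\]

\emph{Step 1: If $\Gamma_F(y)>u$, then $y\in\mathcal B_{\rho_r}$ for some $r\in[d]$, where $\rho_r=4r/((d+1)u)$.}

Put $g(z)=F(y\oplus z)/F(y)-1$ and $a_j=g(e_j)=\partial_jg(0)$. Let $S\subseteq[m]$ contain each index independently with probability $4/u$. The sum $\sum_{j\in S}\psi(a_j)$ has mean greater than $4$ and variance at most its mean. By Chebyshev's inequality, $\sum_{j\in S}a_j^2\ge1$ with probability at least $\frac12$.

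Fix such an $S$. The vector $q(\theta)=(\partial_jg(\theta\one_S))_{j\in S}$ is a polynomial in $\theta$ of degree at most $d-1$, and its Euclidean norm satisfies $\|q(0)\|\ge1$. Since
\[
\sum_{r=0}^d(-1)^r\binom dr\,q\Big(\frac r{d+1}\Big)=0,
\]
there is $r\in[d]$ such that $\theta=r/(d+1)$ satisfies $\|q(\theta)\|\ge2^{-d}$. Let $z$ be $\theta$-biased on $S$ and zero elsewhere. Then $\E[g(z)(z_j-\theta)]=\theta(1-\theta)q_j(\theta)$ for $j\in S$, so Bessel's inequality gives
\[
\E g(z)^2\ge\theta(1-\theta)\|q(\theta)\|^2\ge4^{-d}(d+1)^{-2}.
\]
By \eqref{eq:PZ}, $\P(|g(z)|\ge c'\mid S)\ge c'$ for some $c'=c'(d)\in(0,1)$.

Some value of $r$ works for a collection of sets $S$ of probability at least $1/(2d)$. For this fixed $r$, averaging over $S$ makes $z$ a $\rho_r$-biased vector. This proves Step 1 with $c=c'/(2d)$.

\emph{Step 2: $\P(y\in\mathcal B_\rho)\lesssim_d\sqrt\rho$.}

Let $L=\lceil2(d+1)/c\rceil$. We may assume $\rho\le1/(2L)$. Take a disjoint $\rho$-biased family of size $L$, independent of $y$, and define $Q$ by \eqref{eq:Q}. Given $y\in\mathcal B_\rho$, the fraction of indices $b\in[L]$ with $|Q(e_b)/Q(0)-1|\ge c$ has mean at least $c$. So with probability at least $c/2$ this fraction is at least $c/2$, and then there are at least $d+1$ such indices. Applying Lemma \ref{lem:rigid} in these directions, we obtain
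\[
\frac c2\,\P(y\in\mathcal B_\rho)\le\sum_{a,b,w}\P\big(\angle(v_b(w),v_b(w\oplus e_a))\ge\gamma\big).
\]
The sum is over $a\ne b$ in $[L]$ and $w\in\{0,1\}^L$ with $w_a=w_b=0$, so it has at most $L^22^L$ terms.

Fix $a,b,w$. The point $y'=y\oplus\bigoplus_lw_lz^{(l)}$ is uniform and independent of the family. The angle in question is $\angle(v(y'),v(y'\oplus z^{(a)}))$, where $v(x)=(F(x),F(x\oplus z^{(b)}))$. Condition on $z^{(b)}$ and on the coordinates of $y'$ in its support. On the remaining coordinates $y'$ is uniform and $z^{(a)}$ is $\rho/(1-\rho)$-biased. By Lemma \ref{lem:angle} and Markov's inequality, each term is at most $12\pi d\sqrt{2\rho}/\gamma$. This proves Step 2.

The two steps give $\P(\Gamma_F(y)>u)\lesssim_d\sum_{r=1}^d\sqrt{\rho_r}\lesssim_du^{-1/2}$.
\end{proof}

\subsection{Stability under Resampling}\label{sec:resample}

In this subsection and the next, $X_1,\dots,X_n$ are arbitrary independent random vectors in $\R^k$. Let $X^\eps$ be obtained from $X$ by replacing each $X_i$, independently with probability $\eps$, by an independent copy.

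\begin{ppn}\label{ppn:resample}
For every multilinear $f$ of degree at most $d$ and all $\eps,\eta\in(0,1]$,
\[
\E\,\psi\Big(\frac{f(X^\eps)-f(X)}{\eta f(X)}\Big)\le\frac{C_d\sqrt\eps}\eta.
\]
\end{ppn}

\begin{proof}
Let $m=\lfloor1/\eps\rfloor$. Give each $i$ an independent label $b(i)\in\{0,\dots,m\}$, where each nonzero label has probability $\eps$. Let $X^{[0]}$ and $X^{[1]}$ be independent copies of $X$. For $y\in\{0,1\}^m$ put $y_0=0$ and
\[
F(y)=f\big((X_i^{[y_{b(i)}]})_{i\in[n]}\big).
\]
This is a random function of degree at most $d$. For every $y$ and $j$, the pair $(F(y),F(y\oplus e_j))$ has the law of $(f(X),f(X^\eps))$. Averaging over $j$ and a uniform $y$, and applying Proposition \ref{ppn:weak} conditionally on $F$, we bound the expectation in the statement by
\[
\frac1m\,\E\min\{m,\eta^{-2}\Gamma_F(y)\}\le\frac1m\int_0^m\frac{C_d}{\eta\sqrt u}\,\mathrm du=\frac{2C_d}{\eta\sqrt m}.\qedhere
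\]
\end{proof}

\subsection{A Comparison Inequality}\label{sec:compare}

Let $\tau(t)=\max\{-1,\min\{1,t\}\}$, so that $\psi=\tau^2$. The next definition says that $Z_i$ has about the same center as $X_i$ and is not much more spread out, in every direction and on every scale.

\begin{defn}
A random vector $Z_i$ is \emph{$K$-dominated} by $X_i$ if, for all $a\in\R^k$,
\[
\E\psi(\langle a,Z_i-X_i\rangle)+\big|\E\tau(\langle a,Z_i-X_i\rangle)\big|\le K\,\E\psi(\langle a,X_i-X_i'\rangle).
\]
Here $Z_i,X_i,X_i'$ are taken independent, and $X_i'$ is a copy of $X_i$.
\end{defn}

\begin{ppn}\label{ppn:compare}
Let $Z_1,\dots,Z_n$ be independent, with $Z_i$ $K$-dominated by $X_i$ for each $i$. Then every multilinear $g$ of degree at most $d$ satisfies
\[
\E\psi(g(Z))\lesssim_{d,K}\E\psi(g(X)).
\]
\end{ppn}

The passage from linear to multilinear forms by decoupling follows a standard pattern \cite{KW}. We use the theorem of de la Pe\~na and Montgomery-Smith \cite{dlPMS}. Let $D_1,\dots,D_n$ be independent, let $D^{(1)},\dots,D^{(r)}$ be independent copies of this sequence, and let the kernels $A_{i_1\dots i_r}$ be invariant under simultaneous permutation of their indices and arguments. Put
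\[
H=\sum A_{i_1\dots i_r}(D_{i_1},\dots,D_{i_r}),\qquad \widehat H=\sum A_{i_1\dots i_r}(D^{(1)}_{i_1},\dots,D^{(r)}_{i_r}),
\]
where the sums are over distinct indices. Then $\P(|H|\ge t)\le C_r\P(C_r|\widehat H|\ge t)$ for all $t>0$, and the same holds with $H$ and $\widehat H$ exchanged. Integrating over $t\in(0,1)$ against $2t\,\mathrm dt$ gives
\begin{equation}\label{eq:decouple}
\E\psi(H)\lesssim_r\E\psi(\widehat H)\lesssim_r\E\psi(H).
\end{equation}

\begin{proof}[Proof of Proposition \ref{ppn:compare}]
Take $X$, $Z$ and a copy $X'$ of $X$ to be independent.

\emph{Step 1: The case $d=1$.} Let $g(x)=b+\sum_i\langle a_i,x_i\rangle$. Put $\sigma_i=\langle a_i,X_i-X_i'\rangle$ and $\Lambda=\sum_i\E\psi(\sigma_i)$. The $\sigma_i$ are independent and symmetric. Conditioning on their absolute values and applying \eqref{eq:PZ} to their signs gives
\[
\E\psi\Big(\sum_i\sigma_i\Big)\gtrsim\E\min\Big\{1,\sum_i\sigma_i^2\Big\}\ge1-\prod_i\E e^{-\psi(\sigma_i)}\ge1-e^{-\Lambda/2}.
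\]
Since $\sum_i\sigma_i=g(X)-g(X')$, it follows that $\min\{1,\Lambda\}\lesssim\E\psi(g(X))$. Next let $W_i=\langle a_i,Z_i-X_i\rangle$. By domination,
\[
\E\psi\Big(\sum_iW_i\Big)\le\sum_i\P(|W_i|>1)+\E\Big(\sum_i\tau(W_i)\Big)^2\le2K\Lambda+K^2\Lambda^2.
\]
The left side is also at most $1$, so it is $\lesssim_K\min\{1,\Lambda\}$. As $g(Z)=g(X)+\sum_iW_i$, the case $d=1$ follows.

\emph{Step 2: Homogeneous parts.} Expand $g(X'+u)=\sum_{r=0}^dg_r(u)$, where $g_r$ is multilinear and homogeneous of degree $r$, with coefficients depending on $X'$. We claim that
\begin{equation}\label{eq:homog}
\E\psi(g_r(X-X'))\lesssim_d\E\psi(g(X)),\qquad0\le r\le d.
\end{equation}
Let $z$ be an independent $\theta$-biased vector and put $\widetilde X_i=X_i'+z_i(X_i-X_i')$. Then $\widetilde X$ has the law of $X$. Given $X$ and $X'$, the variable $g(\widetilde X)$ is a polynomial in $z$ of degree at most $d$. By multilinearity its conditional mean is
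\[
m_\theta=\sum_{r=0}^d\theta^rg_r(X-X').
\]
By \eqref{eq:PZ}, $\psi(m_\theta)\lesssim_{d,\theta}\E[\psi(g(\widetilde X))\mid X,X']$, and therefore $\E\psi(m_\theta)\lesssim_{d,\theta}\E\psi(g(X))$. Each $g_r(X-X')$ is a fixed linear combination of the $m_\theta$ with $\theta=l/(d+2)$, $l\in[d+1]$. This proves \eqref{eq:homog}.

\emph{Step 3: Replacement.} Condition on $X'=x$ and fix $r\ge1$. Write $g_r$ as a sum over distinct indices of symmetric $r$-linear kernels, and let $\widehat g_r(u^{(1)},\dots,u^{(r)})$ be its decoupled form. This is linear in each $u^{(l)}$. Let $X^{(l)}$ and $Z^{(l)}$ be independent copies of $X$ and $Z$. Applying Step 1 to one argument at a time, conditionally on the others, gives
\[
\E\psi\big(\widehat g_r(Z^{(1)}-x,\dots,Z^{(r)}-x)\big)\lesssim_{r,K}\E\psi\big(\widehat g_r(X^{(1)}-x,\dots,X^{(r)}-x)\big).
\]
Use \eqref{eq:decouple} on both sides and average over $x$. This gives $\E\psi(g_r(Z-X'))\lesssim_{d,K}\E\psi(g_r(X-X'))$, which is trivially true for $r=0$ as well. Since $g(Z)=\sum_rg_r(Z-X')$, the proposition follows from \eqref{eq:homog}.
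\end{proof}

\subsection{Completing the Proof}\label{sec:complete}

We return to the variables of Theorem \ref{thm:main}. We may assume $0<\eps\le1$, since for $\eps=0$ the laws of $X$ and $Y$ agree and for $\eps>1$ the bounds are trivial. By \eqref{eq:cond},
\[
\P(N_i=0)\ge1-p_i,\qquad\P(N_i=1)\ge\E[N_i(2-N_i)]\ge(1-\eps)p_i.
\]
So the law of $N_i$ is a mixture of $\Ber(p_i)$, with weight $1-\eps$, and the law of a non-negative integer-valued variable $M_i$, with weight $\eps$. Comparing moments gives $\E M_i=p_i$ and $\E[M_i(M_i-1)]\le p_i$. Let $Z_i$ be the sum of $M_i$ independent copies of $V_{i1}$.

\begin{lem}\label{lem:dominated}
The vector $Z_i$ is $12$-dominated by $X_i$.
\end{lem}

\begin{proof}
Fix $a$ and put $s=\E\psi(\langle a,V_{i1}\rangle)$. Then $\E\psi(\langle a,X_i-X_i'\rangle)\ge2p_i(1-p_i)s\ge p_is$.

For independent $Z_i$ and $X_i$, the variable $W=\langle a,Z_i-X_i\rangle$ is a sum of $J=M_i+B_i$ terms $u_1,\dots,u_J$. Given the counts, $M_i$ of these terms are distributed as $\langle a,V_{i1}\rangle$ and $B_i$ as its negative. Since $\E M_i=\E B_i$ and $\tau$ is odd, $\E\sum_l\tau(u_l)=0$. Let $\Theta=\sum_l|\tau(u_l)|$. Then
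\[
\psi(W)\le\Theta^2,\qquad\Big|\tau(W)-\sum_l\tau(u_l)\Big|\le2\Theta^2.
\]
Indeed, $|\tau(W)|\le\Theta$, and the difference in the second inequality vanishes when $\Theta<1$. Finally,
\[
\E\Theta^2\le\E\Big[J\sum_l\psi(u_l)\Big]=s\,\E J^2\le4p_is.
\]
Hence $\E\psi(W)+|\E\tau(W)|\le12p_is$.
\end{proof}

Let $X$, a copy $X'$, the sequence $Z$ and a random set $R\subseteq[n]$ be independent, where $R$ contains each index independently with probability $\eps$. The coupling is
\[
Y_i=Z_i\quad\text{for }i\in R,\qquad Y_i=X_i\quad\text{for }i\notin R.
\]
By the mixture decomposition, $Y$ has the required law. Define $X^\eps$ in the same way, with $X'$ in place of $Z$.

Condition on $X$ and $R$. For $u\in(\R^k)^R$ let $g(u)=f(X_{R^c},u)-f(X)$, which is multilinear of degree at most $d$. By Lemma \ref{lem:dominated} and Proposition \ref{ppn:compare}, for every real $\lambda$,
\[
\E[\psi(\lambda g(Z_R))\mid X,R]\lesssim_d\E[\psi(\lambda g(X_R'))\mid X,R].
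\]
Take $\lambda=1/(\eta f(X))$ if $f(X)\ne0$, and let $\lambda\to\infty$ otherwise. Taking expectations and using Proposition \ref{ppn:resample}, we get
\[
\E\,\psi\Big(\frac{f(Y)-f(X)}{\eta f(X)}\Big)\lesssim_d\E\,\psi\Big(\frac{f(X^\eps)-f(X)}{\eta f(X)}\Big)\lesssim_d\frac{\sqrt\eps}\eta.
\]
This implies \eqref{eq:relative}. Now apply \eqref{eq:relative} to $f-t$ with $\eta=\frac12$. Outside an event of probability $\lesssim_d\sqrt\eps$, the numbers $f(X)-t$ and $f(Y)-t$ are both positive, both negative or both zero. This proves \eqref{eq:kolm}.\hfill$\Box$

\section{Proof of Theorem \ref{thm:U}}\label{sec:U}

For sums, the fluctuation of a Poisson sample size is corrected by centering each summand \cite{lecam}. A general kernel has no natural center. Instead we draw slightly fewer than $n$ points and complete the sample from a small fixed reserve. Averaging over the ways of completing it produces a Poisson $U$-statistic. We then show that a random reserve is good for all thresholds at once.

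\subsection{The Approximating Statistic}

We may assume that $n$ is large in terms of $d$. Let $m=4\lceil2\sqrt{n\log n}\,\rceil\le n/2$ and $\nu\sim\Pois(n-m/2)$. By Bernstein's inequality, the event
\[
\mathcal A=\{m/4\le n-\nu\le3m/4\}
\]
has probability at least $1-2/n$. The reserve $\zeta=(\zeta_1,\dots,\zeta_m)$ consists of i.i.d.\ copies of $\xi_1$, independent of $\nu$ and $\xi=(\xi_i)_{i\ge1}$. Writing $(x)_r$ for the falling factorial, define
\[
V_\zeta=\sum_{r=0}^d\frac{(n-\nu)_r}{(m)_r}\sum_{\substack{I\subseteq[\nu]\\|I|=d-r}}\ \sum_{\substack{J\subseteq[m]\\|J|=r}}h(\xi_I,\zeta_J).
\]
For any symmetric $\varphi$ of $r$ variables,
\[
(\nu-r)\sum_{I\subseteq[\nu],\,|I|=r}\varphi(\xi_I)=\sum_{I\subseteq[\nu],\,|I|=r+1}\ \sum_{i\in I}\varphi(\xi_{I\setminus\{i\}}).
\]
So multiplication by $\nu$ raises the order of a Poisson $U$-statistic by at most one. Hence, for each fixed $\zeta$, the variable $V_\zeta$ has the form \eqref{eq:poissonU}.

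On $\mathcal A$, let $T$ be a uniformly random subset of $[m]$ of size $n-\nu$. Let $U^*$ be the $U$-statistic with kernel $h$ of the $n$ points $\xi_1,\dots,\xi_\nu$ and $(\zeta_j)_{j\in T}$. Given $(\nu,\xi,\zeta)$, the variable $U^*$ is a polynomial of degree at most $d$ in the indicator vector of $T$, and its mean is $V_\zeta$.

We use hypercontractivity for subsets of fixed size, which follows from the logarithmic Sobolev inequality of Lee and Yau \cite{LY} (see also \cite{FKMW}). It states that if $m/4\le|T|\le3m/4$, then every polynomial $g$ of degree at most $d$ in the indicator vector of $T$ satisfies $\E g^4\le C_d(\E g^2)^2$. If also $\E g=0$, then by H\"older's inequality
\[
\E g^+=\E g^-=\tfrac12\E|g|\gtrsim_d(\E g^2)^{1/2}.
\]
By the Cauchy--Schwarz inequality, both $\{g\ge0\}$ and $\{g\le0\}$ then have probability at least some $c_d>0$. Thus, on $\mathcal A$, each of the events $\{U^*\ge V_\zeta\}$ and $\{U^*\le V_\zeta\}$ has conditional probability at least $c_d$.

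Let $H$ be a half-line $(-\infty,t]$ or $(-\infty,t)$, and put
\[
\mathcal E_H=\mathcal A\cap\{\one_H(U^*)\ne\one_H(U_n)\},\qquad\alpha_H(\zeta)=\P(\mathcal E_H\mid\zeta).
\]
If $\mathcal A$ holds and exactly one of $U_n$ and $V_\zeta$ lies in $H$, then $\mathcal E_H$ has conditional probability at least $c_d$. As $U_n$ is independent of $\zeta$, we obtain
\begin{equation}\label{eq:halfline}
\big|\P(V_\zeta\in H\mid\zeta)-\P(U_n\in H)\big|\le\frac2n+\frac{\alpha_H(\zeta)}{c_d}.
\end{equation}

\subsection{A Second Moment Bound}

\begin{lem}\label{lem:second}
Let $\delta=(m/n)\log n$. For every half-line $H$ as above, $\E\,\alpha_H(\zeta)^2\lesssim_d\delta$.
\end{lem}

\begin{proof}
Let $\beta=\P(\mathcal E_H\mid\nu,\xi)$, which vanishes outside $\mathcal A$. We first show that
\begin{equation}\label{eq:beta}
\P(\beta>s)\lesssim_d\sqrt{m/(ns)},\qquad s>0.
\end{equation}
Condition on a value of $\nu$ for which $\mathcal A$ holds. Choose $L=\lfloor n/(n-\nu)\rfloor\ge n/(2m)$ disjoint blocks of size $n-\nu$ in $[n]$, the first being $\{\nu+1,\dots,n\}$. Let $\beta_j$ be the conditional probability, given $\xi$, that resampling block $j$ changes $\one_H(U_n)$. Then $\beta=\beta_1$, and by symmetry all the $\beta_j$ have the same law. Put $\Sigma=\sum_j\beta_j$.

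Let $\xi'$ be an independent copy of $\xi$. For $y\in\{0,1\}^L$, let $F(y)+t$ be the $U$-statistic obtained by taking block $j$ from $\xi'$ when $y_j=1$, and all other points from $\xi$. Then $F$ has degree at most $d$, and the law of $\Gamma_F(y)$ does not depend on $y$.

Let $\kappa$ be the number of $j$ with $\one_H(F(e_j)+t)\ne\one_H(F(0)+t)$. Each such $j$ contributes $1$ to $\Gamma_F(0)$. So Proposition \ref{ppn:weak} gives $\P(\kappa>u)\lesssim_du^{-1/2}$. Given $\xi$, the count $\kappa$ is a sum of independent indicators with mean $\Sigma$. Hence $\P(\kappa>\Sigma/2\mid\xi)\ge\frac12$ when $\Sigma\ge8$, and it follows that $\P(\Sigma>u)\lesssim_du^{-1/2}$ for all $u>0$. Therefore
\[
L\,\P(\beta_1>s)=\E\,\#\{j:\beta_j>s\}\le\E\min\{L,\Sigma/s\}\lesssim_d\sqrt{L/s},
\]
which proves \eqref{eq:beta}.

Now take two independent copies of $(\nu,\xi,T)$ and use the same reserve $\zeta$ for both. Let $\beta'$ and $\beta''$ be the corresponding independent copies of $\beta$. The probability that $\mathcal E_H$ occurs for both copies is $\E\,\alpha_H(\zeta)^2$. Conditioning on the two copies of $(\nu,\xi)$ and using \eqref{eq:beta},
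\[
\E\,\alpha_H(\zeta)^2\le\E\min\{\beta',\beta''\}=\int_0^1\P(\beta>s)^2\,\mathrm ds\lesssim_d\int_0^1\min\Big\{1,\frac m{ns}\Big\}\,\mathrm ds\lesssim\delta.\qedhere
\]
\end{proof}

\subsection{Completing the Proof}

Let $\ell=\lceil\delta^{-1/3}\rceil$, and let $t_j=\inf\{t:\P(U_n\le t)\ge j/\ell\}$ for $1\le j<\ell$. Let $\mathcal H$ consist of the half-lines $(-\infty,t_j]$ and $(-\infty,t_j)$. By monotonicity of distribution functions, every random variable $V$ satisfies
\[
\dK(U_n,V)\le\frac1\ell+\max_{H\in\mathcal H}\big|\P(V\in H)-\P(U_n\in H)\big|.
\]
By Lemma \ref{lem:second}, $\E\sum_{H\in\mathcal H}\alpha_H(\zeta)^2\lesssim_d\ell\delta$. So there is a value of $\zeta$ with $\max_{H\in\mathcal H}\alpha_H(\zeta)\lesssim_d\sqrt{\ell\delta}$. For this value, \eqref{eq:halfline} gives
\[
\dK(U_n,V_\zeta)\lesssim_d\frac1\ell+\frac1n+\sqrt{\ell\delta}\lesssim\delta^{1/3}\lesssim n^{-1/6}\sqrt{\log n}.
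\]
This completes the proof.\hfill$\Box$

\section{Proofs of Corollaries}\label{sec:cor}

\subsection{Proofs of Corollaries \ref{cor:bernoulli} and \ref{cor:rare}}

Both statements are trivial for $p>\frac12$. For Corollary \ref{cor:rare}, put $p_i=\P(X_i\ne0)$. Let the marks $V_{ij}$ have the law of $X_i$ given $X_i\ne0$ (any law if $p_i=0$), and let $N_i\sim\Pois(p_i)$. By Poisson thinning, $\sum_{j\le N_i}V_{ij}$ has the law of $Y_i$. Since $\E[N_i(N_i-1)]=p_i^2$, Theorem \ref{thm:main} applies with $\eps=p$.

Corollary \ref{cor:bernoulli} is the case $V_{ij}\equiv1$. The double integral in it equals $\sum_{\{u,v\}\in E(G)}N_uN_v$, where $N_u$ is the number of points of $\Pi$ in $((u-1)p,up]$.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor:universal}}

The upper bound is Theorem \ref{thm:main} with $V_{ij}\equiv1$. For the lower bound, suppose first that $0<\eps<\infty$. The squares in \eqref{eq:fn} cancel, so $f_n$ is multilinear of degree $2$. Clearly $f_n(B)\ge0$. The variance of $N_1$ is $\sigma^2=p(1-p+\eps)$. By the central limit theorem and the law of large numbers, $f_n(N)/n$ converges in distribution to $\sigma^2\mathcal Z^2-\eps p$, where $\mathcal Z$ is standard normal. Hence
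\[
\liminf_{n\to\infty}\dK\big(f_n(B),f_n(N)\big)\ge\P\Big(\mathcal Z^2<\frac\eps{1-p+\eps}\Big)\ge c\min\{1,\sqrt\eps\}.
\]

If $\eps=\infty$, take $f(x)=n^{-1/2}\sum_i(x_i-p)$. Esseen's concentration inequality \cite{esseen} gives, for fixed $\lambda>0$,
\[
\P(|f(N)|\le\lambda)\lesssim\big(\E\min\{n,(N_1-N_2)^2/\lambda^2\}\big)^{-1/2}\longrightarrow0.
\]
Since $f(B)$ is tight, the supremum is at least $\frac12$.\hfill$\Box$

\appendix
\section{The Average Sensitivity Bound}

Theorem \ref{thm:GL} and the following argument are due to \cite{openai}. The proof is included only for completeness.

Identify the cube with $\{-1,1\}^m$, and give real functions on it the usual inner product. For a matrix $A$ indexed by the cube, put $\|A\|^2=2^{-m}\sum_{x,y}A_{xy}^2$. Let $\mathcal K_r$ be the space of functions $|F|^{1/2}g$ with $\deg g\le r$. Let $\Pi_r$ be the orthogonal projection onto $\mathcal K_r\ominus\mathcal K_{r-1}$, which has rank $\binom mr$. Put
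\[
A=\sum_{r=0}^m(r-m/2)\Pi_r,\qquad a_l=2^{-m}\sum_{\mathrm{dist}(x,y)=l}A_{xy}^2,
\]
where dist is the Hamming distance. Then $\sum_la_l=\|A\|^2=m/4$.

Let $Z_j$ be multiplication by $x_j$. It is symmetric and maps $\mathcal K_r$ into $\mathcal K_{r+1}$, so $\Pi_rZ_j\Pi_s=0$ for $|r-s|>1$. With the unitary matrix $R=e^{\mathrm i\pi A/2}$, this gives
\[
AZ_j-Z_jA=\frac{RZ_jR^*-R^*Z_jR}{2\mathrm i}.
\]
So the commutator has operator norm at most $1$. Its entries are $A_{xy}(y_j-x_j)$. Therefore $|A_{xy}|\le\frac12$ for $x\ne y$, and summing the squared entries over $j$ gives $\sum_lla_l\le m/4$. It follows that $\sum_{l\ge2}a_l\le a_0$, and hence
\begin{equation}\label{eq:edges}
2^{-m}\sum_{\mathrm{dist}(x,y)=1}\big(\tfrac14-A_{xy}^2\big)=\frac m4-a_1\le2a_0.
\end{equation}
All terms on the left are non-negative.

Let $H$ be multiplication by $\chi(x)=x_1\cdots x_m\operatorname{sgn}F(x)$. Polynomials of degree less than $m$ are orthogonal to $x_1\cdots x_m$, so $\Pi_rH\Pi_s=0$ when $r+s<m-d$. The weights $\|\Pi_rH\Pi_s\|^2$ define a random pair $(r,s)$ with $\mathrm{Bin}(m,\frac12)$ marginals. Put $u=r-m/2$ and $v=s-m/2$, so that $u+v\ge-d$.

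Write $u|u|+v|v|=(u+v)w$, where $\frac12(|u|+|v|)\le w\le|u|+|v|$. The left side has mean zero, so $\E[|u+v|w]\le2d\,\E w\le2d\sqrt m$. Consequently
\[
\|AH+HA\|^2=\E(u+v)^2\le2\,\E[|u+v|w]\le4d\sqrt m.
\]
The entries of $AH+HA$ are $A_{xy}(\chi(x)+\chi(y))$. We have $\chi(x)=\chi(y)$ on the diagonal and on the adjacent pairs where $F$ changes sign. Let $b$ be $2^{-m}$ times the sum of $A_{xy}^2$ over these ordered adjacent pairs. Then $a_0+b\le d\sqrt m$. By \eqref{eq:edges}, the sum in Theorem \ref{thm:GL} is at most $4(b+2a_0)\le8d\sqrt m$.\hfill$\Box$

\end{document}
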